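# Yang–Baxter operators from covariant bimodule connections: a complete classification for primitive calculi

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carotenuto, Del Donno, Ó Buachalla and Razzaq study covariant calculi $\Omega$ on a quantum homogeneous space $B$ with $\Omega B^+=B^+\Omega$. They prove that the flip of a covariant bimodule connection satisfies the Yang–Baxter equation if the tangent space is generated by twisted primitive elements. We remove that hypothesis, and we show that the finite-dimensional solutions so obtained are exactly the rigid braidings. We then classify the irreducible finite-dimensional calculi on every quantum flag manifold and identify their flips with the $R$-matrix of the Levi factor. This includes the two exceptional cominuscule cases that were left open.

## 1. Introduction

### Setting

We work over $\mathbb C$. Antipodes are bijective, and we use Sweedler notation.

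Let $A$ be a bialgebra and $B$ a left $A$-comodule algebra. A *covariant bimodule* is a $B$-bimodule with a left $A$-coaction for which both actions are colinear. A *calculus* is a covariant bimodule $\Omega$ with a colinear derivation $d:B\to\Omega$ such that $\Omega=B\,dB$.

A *covariant connection* on a covariant bimodule $F$ is a colinear map $\nabla:F\to\Omega\otimes_BF$ with $\nabla(bf)=db\otimes f+b\nabla f$. It is a *bimodule connection* if there is a bimodule map $\sigma:F\otimes_B\Omega\to\Omega\otimes_BF$, its *flip*, with
$$\sigma(f\otimes db)=\nabla(fb)-\nabla(f)b.$$
For $F=\Omega$, put $\sigma_1=\sigma\otimes\mathrm{id}$ and $\sigma_2=\mathrm{id}\otimes\sigma$. The Yang–Baxter equation is $\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$.

A *quantum homogeneous space* is a left coideal subalgebra $B$ of a Hopf algebra $A$ such that $A$ is faithfully flat as a right $B$-module and $B^+A=AB^+$. Here $B^+=B\cap\ker\varepsilon$. Such a $B$ is stable under the action $a\triangleright b=a_{(1)}bS(a_{(2)})$. We call a covariant bimodule $F$ *primitive* if
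$$fb=(f_{(-1)}\triangleright b)\,f_{(0)}\qquad(f\in F,\ b\in B).\tag{P}$$
This is equivalent to $FB^+=B^+F$. For calculi it is the standing assumption of [1], and it says that the tangent vectors are primitive in $B^\circ$ [1, Prop. 5.6].

The *fibre* of $F$ is $\Phi(F)=F/B^+F$, a comodule over the Hopf algebra $H=A/B^+A$. The dimension of a calculus is that of its fibre. Put
$$Q=B^+/(B^+)^2.$$
Primitive calculi correspond to $H$-subcomodules $J\subseteq Q$, the calculus $\Omega_J$ having fibre $Q/J$ (see §3). A flip $\sigma$ induces a *local flip* $\bar\sigma$ on fibres.

### Previous results

The main theorem of [1] (Theorem 5.11 and Corollary 5.12) concerns a space $B$ defined by a Hopf subalgebra $L\subseteq A^\circ$, with a finite-dimensional calculus. It proves the Yang–Baxter equation under the following hypothesis, which implies (P).

> **(TP)** The tangent space is generated as an $L$-module by restrictions of elements $X\in A^\circ$ with $\Delta X=X\otimes K'+K''\otimes X$, where $K',K''\in L$ are grouplike.

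Under (P) alone, [1, Prop. 5.2] obtains the equation only after composing with $\wedge\otimes\mathrm{id}$, extending a result of Matassa. Invertibility of $\sigma$ is proved for $*$-calculi [1, Prop. 4.5].

A *cominuscule* quantum flag manifold has exactly two irreducible finite-dimensional calculi, by Heckenberger and Kolb [7]. Their sum has a unique covariant connection [6], which is a bimodule connection [4]. The same holds for line modules [5]. By [1, Thm. 7.7], the degree two relations of the sum are $\operatorname{im}(1+\sigma)$. In the classical types, [1, Thm. 8.13] identifies the holomorphic and antiholomorphic parts of $\sigma$ with $R$-matrices up to scalars, case by case. Types $E_6$ and $E_7$ are left open.

Other descriptions of the cominuscule higher forms appear in [3, 19], and calculi on non-cominuscule flag manifolds are constructed in [12, 14]. I know of no improvement of the main theorem of [1].

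### New results

**Theorem A.** *On a quantum homogeneous space, the flip of every covariant bimodule connection on a primitive calculus satisfies the Yang–Baxter equation. More generally, this holds for any bialgebra $A$, any left $A$-comodule algebra $B$, and any calculus satisfying (P) for some left action $\triangleright$ of $A$ on the vector space $B$.*

No finiteness is assumed. Section 4 shows that neither (P) nor covariance of $\nabla$ can be dropped.

A *rigid braiding* is an invertible solution $c$ of the Yang–Baxter equation on a finite-dimensional space $V$ such that
$$(\mathrm{ev}\otimes\mathrm{id}\otimes\mathrm{id})(\mathrm{id}\otimes c\otimes\mathrm{id})(\mathrm{id}\otimes\mathrm{id}\otimes\mathrm{coev}):V^*\otimes V\to V\otimes V^*$$
is invertible. For an $H$-comodule $W$, let $C(W)\subseteq H$ be the span of its matrix coefficients.

**Theorem B.**

1. *For every quantum homogeneous space, $\triangleright$ makes $Q$ a Yetter–Drinfeld module over $H$.*
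2. *Let $F$ be a primitive bimodule with fibre $W$. A covariant connection $F\to\Omega_J\otimes_BF$ is a bimodule connection if and only if $C(W)\triangleright J\subseteq J$. In that case $\bar\sigma(w\otimes v)=w_{(-1)}\triangleright v\otimes w_{(0)}$.*
3. *The local flips of covariant bimodule connections on finite-dimensional primitive calculi over quantum homogeneous spaces are exactly the rigid braidings.*

In particular these flips are invertible without any $*$-structure. Some rigid braidings cannot be obtained under (TP) from any space (Example 4.1).

The maximal prolongation of $\Omega$ is the quotient of its tensor algebra by the ideal generated by
$$N=\Big\{\sum db_i\otimes dc_i:\ \sum b_i\,dc_i=0\Big\}.$$

**Theorem C.** *For every covariant bimodule connection on $\Omega_J$, the fibre of $N/\operatorname{im}(1+\sigma)$ is a quotient of the comodule $J$. In particular, $N=\operatorname{im}(1+\sigma)$ for the largest primitive calculus $\Omega_0$.*

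Now let $\mathfrak g$ be a complex simple Lie algebra and let $q\in\mathbb C^\times$ not be a root of unity. Let $\Theta$ be any set of nodes of the Dynkin diagram whose complement has $m\ge1$ elements. Put $L=U_q(\mathfrak l_\Theta)$ and $B=\mathcal O_q(G/L_\Theta)$. For $i\notin\Theta$, set
$$T_i^+=(LE_i)|_B,\qquad T_i^-=(LF_i)|_B.$$
A nonzero calculus is *irreducible* if it has no nonzero proper covariant quotient.

**Theorem D.** *For every quantum flag manifold $B$:*

1. *$Q^*=\bigoplus_{i\notin\Theta}(T_i^+\oplus T_i^-)$, a sum of pairwise non-isomorphic simple $L$-modules. So there are exactly $4^m$ primitive calculi, counting zero.*
2. *There are exactly $2m$ irreducible finite-dimensional calculi. They are primitive, with tangent spaces $T_i^\pm$.*
3. *Every primitive calculus has a unique covariant connection. It is a torsion-free bimodule connection, and $N=\operatorname{im}(1+\sigma)$. Relative to such a calculus, every covariant connection on every primitive bimodule is a bimodule connection.*
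4. *Let $T=T^+\oplus T^-$ be the tangent space of a primitive calculus, where $T^\pm$ is the sum of the $T_i^\pm$ that it contains. Let $\hat R$ be the standard braiding of $L$-modules, normalised as in (4) below. The transpose $\check\sigma$ of $\bar\sigma$ is given by*
$$\check\sigma|_{T^-\otimes T}=\hat R_{T^-,T},\qquad \check\sigma|_{T^+\otimes T}=(\hat R_{T,T^+})^{-1}.$$

## 2. Proof of Theorem A

If $F$ and $F'$ satisfy (P), then so does $F\otimes_BF'$, because
$$f\otimes f'b=f\,(f'_{(-1)}\triangleright b)\otimes f'_{(0)}=\big(f_{(-1)}f'_{(-1)}\triangleright b\big)f_{(0)}\otimes f'_{(0)}.$$

Suppose that $\Omega$ and $F$ satisfy (P), and let $\nabla$ be a covariant connection on $F$. Colinearity of $\nabla$ and (P) for $\Omega\otimes_BF$ give $\nabla(f)b=(f_{(-1)}\triangleright b)\nabla f_{(0)}$. Applying the Leibniz rule to (P) for $F$ now gives the formula of [1, Prop. 4.1]:
$$\nabla(fb)-\nabla(f)b=d(f_{(-1)}\triangleright b)\otimes f_{(0)}.\tag{1}$$

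Now let $\nabla$ be a covariant bimodule connection on $\Omega$. Its flip is colinear. Indeed, $\omega\otimes b\mapsto\omega\otimes db$ is a colinear surjection $\Omega\otimes B\to\Omega\otimes_B\Omega$, and the left side of (1) is a colinear function of $f\otimes b$.

Using (1) twice, we obtain, for $\xi\in\Omega\otimes_B\Omega$ and $b\in B$,
$$\sigma_1\sigma_2(\xi\otimes db)=d(\xi_{(-1)}\triangleright b)\otimes\xi_{(0)}.$$
Apply this to both $\sigma\xi$ and $\xi$. Since $\sigma$ is colinear,
$$\sigma_1\sigma_2\sigma_1(\xi\otimes db)=d(\xi_{(-1)}\triangleright b)\otimes\sigma(\xi_{(0)})=\sigma_2\sigma_1\sigma_2(\xi\otimes db).$$
The elements $\xi\otimes db$ span $\Omega\otimes_B\Omega\otimes_B\Omega$. ∎

## 3. Proof of Theorem B

Let $B\subseteq A$ be a quantum homogeneous space, with projection $\pi:A\to H$. Write $b^+=b-\varepsilon(b)1$. We use three standard results.

* **Takeuchi [17].** We have $B=\{b\in A:b_{(1)}\otimes\pi(b_{(2)})=b\otimes1\}$. The functor $\Phi$ is an equivalence from the category ${}^A_B\mathrm{Mod}$ of left $B$-modules with compatible $A$-coaction to the category of left $H$-comodules. Its inverse is $A\,\square_H-$.
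* **Hermisson [8].** Calculi correspond to right ideals $I\subseteq B^+$ that are stable under $\delta(b)=\pi(b_{(1)})\otimes b_{(2)}$. The calculus is $A\,\square_H(B^+/I)$, with $db=b_{(1)}\otimes[b_{(2)}^+]$.
* **Reconstruction [15, 18]; see also [2, §1].** A map $c$ on $V\otimes V$, with $\dim V<\infty$, is a rigid braiding if and only if $V$ is a Yetter–Drinfeld module over a Hopf algebra with bijective antipode such that $c(v\otimes v')=v_{(-1)}\cdot v'\otimes v_{(0)}$.

A calculus is primitive exactly when $B^+$ acts by zero on $B^+/I$, that is, when $I\supseteq(B^+)^2$. We then put $J=I/(B^+)^2$ and $V=Q/J$, and we define $p:B\to V$ by $p(b)=[b^+]$. Thus $p(b)$ is the class of $db$ in the fibre, and $\ker p=\mathbb C1\oplus I$. For primitive bimodules, $\Phi(F\otimes_BF')=\Phi(F)\otimes\Phi(F')$.

### Part 1

For $a\in A$ and $b\in B$,
$$\Delta(a\triangleright b)=a_{(1)}b_{(1)}S(a_{(3)})\otimes a_{(2)}\triangleright b_{(2)}.\tag{2}$$
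Applying $\mathrm{id}\otimes\pi$ confirms that $a\triangleright b\in B$. So $B$ is an $A$-module algebra and an $H$-comodule algebra. Both structures preserve $B^+$, hence also $(B^+)^2$, and so descend to $Q$.

For $b,c\in B^+$, the identity $bc=(b_{(1)}\triangleright c)b_{(2)}$ gives
$$b\triangleright c=bc-(b_{(1)}\triangleright c)\,b_{(2)}^+\in(B^+)^2.$$
Therefore the action on $Q$ factors through $H$. Applying $\pi\otimes\mathrm{id}$ to (2) gives the Yetter–Drinfeld condition
$$\delta(h\triangleright x)=h_{(1)}x_{(-1)}S(h_{(3)})\otimes h_{(2)}\triangleright x_{(0)}\qquad(h\in H,\ x\in Q).\tag{3}$$

A different construction of Yetter–Drinfeld structures on cotangent spaces, using quantum principal bundles, appears in [10].

### Part 2

Let $B$ act on the first factor of $F\otimes B$, and let $A$ coact diagonally. The maps
$$e(f\otimes b)=f\otimes db,\qquad r(f\otimes b)=\nabla(fb)-\nabla(f)b$$
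are morphisms in ${}^A_B\mathrm{Mod}$, and $e$ maps onto $F\otimes_B\Omega_J$.

If $r=\sigma e$ for a linear map $\sigma$, then $\sigma$ is left $B$-linear. It is also right $B$-linear:
$$\sigma(f\otimes(db)c)=r(f\otimes bc)-r(fb\otimes c)=r(f\otimes b)c.$$
So $\nabla$ is a bimodule connection if and only if $r$ vanishes on $\ker e$. By Takeuchi's equivalence, this holds if and only if $\Phi(r)$ vanishes on $\ker\Phi(e)$.

On $\Phi(F\otimes B)=W\otimes B$ we have $\Phi(e)=\mathrm{id}\otimes p$, whose kernel is $W\otimes(\mathbb C1\oplus I)$. By (1),
$$\Phi(r)(w\otimes b)=\big(w_{(-1)}\triangleright[b^+]\bmod J\big)\otimes w_{(0)},$$
where $[b^+]$ is the class in $Q$. This vanishes on that kernel exactly when $C(W)\triangleright J\subseteq J$. The formula for $\bar\sigma$ follows.

### Part 3: local flips are rigid

Suppose that $\dim V<\infty$ and that $\Omega_J$ has a covariant bimodule connection. By Part 2, $C(V)$ lies in the subalgebra
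$$E=\{h\in H:h\triangleright J\subseteq J\}.$$

We claim that *if $u\in M_n(E)$ is invertible in $M_n(H)$, then $u^{-1}\in M_n(E)$*. The matrix $u$ acts bijectively on $Q^n$ and preserves $J^n$. The induced endomorphism of the finite-dimensional space $V^n$ is surjective, hence injective. So $ux\in J^n$ implies $x\in J^n$. Thus $u^{-1}$ preserves $J^n$, which proves the claim.

Call a matrix $u$ multiplicative if $\Delta u_{ij}=\sum_ku_{ik}\otimes u_{kj}$ and $\varepsilon(u_{ij})=\delta_{ij}$. Then $u^{-1}=S(u)$ and $(u^t)^{-1}=S^{-1}(u)^t$, and both matrices $S^{\pm1}(u)^t$ are again multiplicative. Starting from the coefficient matrix of $V$, the claim gives $S^k(C(V))\subseteq E$ for all $k\in\mathbb Z$, by induction.

These subcoalgebras generate a Hopf subalgebra $K\subseteq E$ with bijective antipode. The space $V$ is both a $K$-module and a $K$-comodule, and (3) descends to $V$ for $h\in K$. By Part 2, $\bar\sigma$ is the braiding of this Yetter–Drinfeld module, so it is rigid.

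### Part 3: every rigid braiding occurs

We place the free braided differential calculus of Majid [11] on a quantum homogeneous space.

Realise a rigid braiding $(V,c)$ as a Yetter–Drinfeld module over a Hopf algebra $K$. Let $B$ be the tensor algebra of $V$ and let $A=B\#K$ be its bosonisation. Thus
$$k_{(1)}vS(k_{(2)})=k\cdot v,\qquad\Delta v=v\otimes1+v_{(-1)}\otimes v_{(0)}\qquad(k\in K,\ v\in V).$$
The Hopf algebra $A$ has bijective antipode, and $B$ is a left coideal subalgebra. Multiplication $K\otimes B\to A$ is bijective, so $A$ is free as a right $B$-module. Also $B^+A=AB^+$.

Hence $B$ is a quantum homogeneous space with $H=K$, and $Q=V$ with its given Yetter–Drinfeld structure.

The calculus $\Omega_0=A\,\square_KV\cong B\otimes V$ is free as a left module on the subcomodule $dV\cong V$. Therefore
$$\nabla(b\,dv)=db\otimes dv\qquad(b\in B,\ v\in V)$$
defines a covariant connection. By Part 2 with $J=0$, it is a bimodule connection and $\bar\sigma=c$. ∎

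## 4. Sharpness

**Example 4.1 (a solution that (TP) cannot produce).** Under (TP), [1, Prop. 5.8] gives a nonzero $X\in V^*$ with $\check\sigma(X\otimes V^*)\subseteq V^*\otimes X$. Equivalently,
$$\bar\sigma(V\otimes\ker X)\subseteq\ker X\otimes V.$$

Take $V=\Lambda^2\mathbb C^n$ with $n\ge4$, and give $x_{ij}=e_i\wedge e_j$ the degree $(i\,j)\in S_n$. With the permutation action, $V$ is a Yetter–Drinfeld module over $\mathbb CS_n$. Its braiding is the Fomin–Kirillov braiding
$$c(x_{ij}\otimes v)=(i\,j)v\otimes x_{ij}.$$

For this braiding, the condition above says that $\ker X$ is $S_n$-stable. Then $X$ transforms by the trivial or the sign character. The trivial character forces $X=0$, because $(i\,j)x_{ij}=-x_{ij}$. So does the sign character, because $(k\,l)x_{ij}=x_{ij}$ when $\{k,l\}$ and $\{i,j\}$ are disjoint. Thus $c$ occurs by Theorem B, but never under (TP).

**Example 4.2 (covariance is needed).** Apply the last construction to $V=\mathbb Cx$ and $c=q\ne0,1$. Then $B=\mathbb C[x]$, $dx\,f(x)=f(qx)\,dx$ and $df=(\partial f)\,dx$, where
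$$\partial f=\frac{f(qx)-f(x)}{(q-1)x}.$$
Take the non-covariant connection with $\nabla dx=dx\otimes dx$, and put $h(x)=q+q(1-q)x$. Then
$$\nabla(dx\,f)-\nabla(dx)f=\big(q(\partial f)(qx)+f(qx)-f(q^2x)\big)\,dx\otimes dx=h(x)\,dx\otimes df.$$
So $\nabla$ is a bimodule connection. The maps $\sigma_1$ and $\sigma_2$ are left multiplication by $h(x)$ and $h(qx)$. Since $h(x)^2h(qx)\ne h(x)h(qx)^2$, the Yang–Baxter equation fails.

**Example 4.3 ((P) is needed).** Let $A=B$ be the algebra of functions on $\mathbb Z/3$. Its universal calculus has invariant basis $e_1,e_2$, with $e_af=f(\cdot+a)e_a$ and $df=\theta f-f\theta$, where $\theta=e_1+e_2$.

Let $\sigma$ be the colinear bimodule map that multiplies $e_1\otimes e_2$ by $2$ and fixes the other $e_a\otimes e_b$. The usual formula for inner calculi,
$$\nabla\omega=\theta\otimes\omega-\sigma(\omega\otimes\theta),$$
gives a covariant bimodule connection with flip $\sigma$. On $e_1\otimes e_2\otimes e_2$, the two sides of the Yang–Baxter equation act by $4$ and by $2$.

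## 5. Proof of Theorem C

Write $\Omega=\Omega_J$. We begin with two observations from [1, Prop. 4.4 and Cor. 3.3].

First, the torsion $\tau=\wedge\nabla-d:\Omega\to(\Omega\otimes_B\Omega)/N$ is left linear and colinear, so it is right linear by (P). Since
$$\tau(\omega b)-\tau(\omega)b=\wedge(1+\sigma)(\omega\otimes db),$$
we have $\operatorname{im}(1+\sigma)\subseteq N$.

Second, let $\mathcal M=(\Omega\otimes_B\Omega)/\operatorname{im}(1+\sigma)$. The identity
$$\nabla d(bc)=(\nabla db)c+b\nabla dc+(1+\sigma)(db\otimes dc)$$
shows that $\nabla d$ induces a colinear derivation $\mathfrak d:B\to\mathcal M$.

Now define morphisms $e:B\otimes B\to\Omega$ and $\varphi:B\otimes B\to\mathcal M$ in ${}^A_B\mathrm{Mod}$ by
$$e(b\otimes c)=b\,dc,\qquad\varphi(b\otimes c)=b\,\mathfrak dc.$$
If $\sum b_i\,dc_i=0$, then applying $\nabla$ gives $\sum db_i\otimes dc_i=-\sum b_i\nabla dc_i$. Hence
$$N/\operatorname{im}(1+\sigma)=\varphi(\ker e).$$

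The functor $\Phi$ is exact and $\Phi(e)=p$. So the fibre of $\varphi(\ker e)$ is the image of $\mathbb C1\oplus I$ under the colinear map $c\mapsto[\mathfrak dc]$. This map kills $1$. It also kills $(B^+)^2$, because $\mathfrak d$ is a derivation and $\mathcal MB^+=B^+\mathcal M$. The image is therefore a quotient of $J$. ∎

The quotient can be nonzero. On the Heisenberg group, with $x,y$ primitive and $\Delta z=z\otimes1+1\otimes z+x\otimes y$, let $J$ be spanned by the class of $z$. Then $dz=x\,dy$, so $dx\otimes dy\in N$. But the connection with $\nabla dx=\nabla dy=0$ has the ordinary flip.

## 6. Proof of Theorem D

### 6.1 Conventions and quoted facts

Put $U=U_q(\mathfrak g)$. As in [1, 7], $K_i$ acts on a vector of weight $\mu$ by $q^{(\alpha_i,\mu)}$, and
$$\Delta E_i=E_i\otimes K_i+1\otimes E_i,\qquad\Delta F_i=F_i\otimes1+K_i^{-1}\otimes F_i.$$
The Hopf subalgebra $L$ is generated by all $K_i^{\pm1}$ and by the $E_j,F_j$ with $j\in\Theta$. Weights carry the dominance order. The *level* of $\sum n_i\alpha_i$ is $\sum_{i\notin\Theta}n_i$.

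The algebra $A=\mathcal O_q(G)$ is spanned by the matrix coefficients $c_{f,u}:Z\mapsto f(Zu)$ of finite-dimensional type 1 modules. They multiply by $c_{f,u}c_{f',u'}=c_{f\otimes f',u\otimes u'}$. The subalgebra $B$ is spanned by those with $u$ invariant under $L$.

We write $|u|$ for the weight of a vector, and $|f|=\mu$ if the functional $f$ is supported on the weight space $\mu$. Then $B$ is graded by the root lattice, with $\deg c_{f,u}=|f|$.

We quote three facts.

**(a)** $B$ is a quantum homogeneous space, $\mathfrak a:=AB^+$ is the set of elements of $A$ vanishing on $L$, and $H=\mathcal O_q(L_\Theta)$ is cosemisimple [13]. Finite-dimensional left $H$-comodules are dual to type 1 left $L$-modules.

**(b)** Let $\lambda=\sum_{i\notin\Theta}\varpi_i$. Let $M$ be the simple $U$-module with highest weight vector $v_+$ of weight $\lambda$. Let $\bar M$ be the dual module, with lowest weight vector $v_-$. Put $s_f=c_{f,v_+}$ and $t_g=c_{g,v_-}$. The products $s_ft_g$ generate $B$; see [16] and [7, §3].

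**(c)** The braiding of $U$-modules has the form
$$\hat R(u\otimes u')=q^{(|u|,|u'|)}u'\otimes u+\sum_{\gamma>0}(\text{terms in }U^-_{-\gamma}u'\otimes U^+_\gamma u).\tag{4}$$
The term with $\gamma=\alpha_j$ is a nonzero multiple of $F_ju'\otimes E_ju$ [7, §3]. The braiding of $L$-modules has the same form, with $\gamma$ restricted to level $0$.

Let $D_+$ and $D_-$ be the spans of the $s_f$ and of the $t_g$. Let $P_+$ and $P_-$ be their subspaces defined by $f(v_+)=0$ and $g(v_-)=0$. The lines $\mathbb Cv_\pm$ are $L$-stable, so $P_\pm\subseteq\mathfrak a$.

Let $f_0,g_0$ be the weight functionals with $f_0(v_+)=g_0(v_-)=1$. Put $s_0=s_{f_0}$ and $t_0=t_{g_0}$, so that $\varepsilon(s_0)=\varepsilon(t_0)=1$. The invariant pairing $\iota$ on $M\otimes\bar M$, suitably normalised, satisfies $c_{\iota,v_+\otimes v_-}=1$. Since $\iota$ has weight zero,
$$s_0t_0-1\in P_+P_-.\tag{5}$$

Let $(u,u')$ be one of $(v_+,v_+)$, $(v_+,v_-)$, $(v_-,v_-)$. Then only the first term of (4) survives on $u\otimes u'$. As $\hat R$ is $U$-linear, we obtain for weight functionals $f,f'$
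$$q^{(|u|,|u'|)}c_{f',u'}c_{f,u}=c_{(f'\otimes f)\hat R,\,u\otimes u'}=q^{(|f|,|f'|)}c_{f,u}c_{f',u'}+\sum_kc_{f_k,u}c_{f'_k,u'},\tag{6}$$
where $|f|-|f_k|=|f'_k|-|f'|>0$. As $\hat R$ is bijective, the first equality also gives $D_+D_-=D_-D_+$.

### 6.2 Part 1: the cotangent space

The space $Q^*$ consists of the functionals $X$ on $B$ with $X(bc)=X(b)\varepsilon(c)+\varepsilon(b)X(c)$. Such a functional is determined by its values on generators. So $Q^*$ is a finite-dimensional semisimple $L$-module, with $(lX)(c_{f,u})=X(c_{f\circ l,u})$. An element of weight $\mu$ is supported in degree $\mu$.

**The modules $T_i^\pm$ occur.** Let $i\notin\Theta$. The left ideal $UL^+$ vanishes on $B$, so $E_i|_B$ and $F_i|_B$ lie in $Q^*$. They are nonzero on suitable $s_0t_g$ and $t_0s_f$ respectively, since $E_iv_-\ne0$ and $F_iv_+\neq0$.

For $j\in\Theta$ we have $F_jE_i=E_iF_j$ and $E_jF_i=F_iE_j$. Hence $T_i^+$ is simple with lowest weight $\alpha_i$, and $T_i^-$ is simple with highest weight $-\alpha_i$. These modules are pairwise non-isomorphic, because their weights differ modulo the span of the $\alpha_j$, $j\in\Theta$.

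It remains to show that they exhaust $Q^*$.

**Step 1: encoding a functional by a vector.** By flatness, $\mathfrak a\cong A\otimes_BB^+$. Tensoring with $\mathbb C$ over $A$ gives $\mathfrak a/A^+\mathfrak a\cong Q$. So each $X\in Q^*$ extends uniquely from $B^+$ to a functional on $\mathfrak a$ satisfying
$$X(aa')=\varepsilon(a)X(a')\qquad(a\in A,\ a'\in\mathfrak a).$$

Let $X\ne0$ have weight $\mu$. Define $x\in\ker f_0\subseteq M$ and $y\in\ker g_0\subseteq\bar M$ by
$$f(x)=X(s_f)=X(t_0s_f),\qquad g(y)=X(t_g)=X(s_0t_g),$$
for all $f,g$ with $f(v_+)=g(v_-)=0$. Then $x\in M_{\lambda+\mu}$ and $y\in\bar M_{-\lambda+\mu}$.

The spaces $P_+t_0$ and $t_0P_+$ lie in degrees of negative level. The spaces $s_0P_-$ and $P_-s_0$ lie in degrees of positive level. The functional $X$ kills $P_+P_-$ and $P_-P_+$, and by (5) it kills $s_0t_0$.

* If $\mu$ has level $\ge0$, the generating space $D_+D_-$ shows that $X$ is determined by $y$. In particular $y\neq0$, so the level is positive.
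* If $\mu$ has negative level, the generating space $D_-D_+$ shows that $X$ is determined by $x$. In particular $x\ne0$.

The level is constant on each simple $L$-submodule of $Q^*$. We treat the two signs separately.

**Step 2: negative level.** Let $X$ be an $L$-highest weight vector whose weight $\mu=-\beta$ has negative level. Since $g_0\circ E_j=0$, for $j\in\Theta$ and every $f$ we have
$$0=(E_jX)(t_0s_f)=X(t_0s_{f\circ E_j})=f(E_jx).$$
So $E_jx=0$ for $j\in\Theta$.

Consider the linear form
$$\phi\longmapsto X\big(c_{\phi,v_+\otimes v_+}-\phi(v_+\otimes v_+)\,s_0^2\big)$$
on $(M\otimes M)^*$. It kills the annihilator of $U(v_+\otimes v_+)$, so it is evaluation at a vector of that submodule. Since $X(P_+P_+)=0$ and $X(s_0s_f)=f(x)$ for $s_f\in P_+$, this vector has the form $x'\otimes v_++v_+\otimes x$. Taking a weight component gives
$$x'\otimes v_++v_+\otimes x\in U(v_+\otimes v_+),\qquad x,x'\in M_{\lambda-\beta}.\tag{7}$$

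We claim that, for $\gamma\ne0$ and $z,z'\in M_{\lambda-\gamma}$,
$$z'\otimes v_++v_+\otimes z\in U(v_+\otimes v_+)\quad\Longrightarrow\quad z'=q^{(\gamma,\lambda)}z.\tag{8}$$
Indeed, the vector equals $Z(v_+\otimes v_+)$ for some $Z\in U^-_{-\gamma}$. The coproduct $\Delta Z$ is $Z\otimes1+K_\gamma^{-1}\otimes Z$ plus terms in which both factors have negative weight. Thus $z'=Zv_+$ and $z=q^{-(\gamma,\lambda)}Zv_+$.

In particular $x'=q^{(\beta,\lambda)}x$. Let $i\notin\Theta$ with $\alpha_i\ne\beta$. Applying $E_i$ to (7) gives
$$q^{(\beta+\alpha_i,\lambda)}E_ix\otimes v_++v_+\otimes E_ix\in U(v_+\otimes v_+).$$
By (8) with $\gamma=\beta-\alpha_i$, we get $(q^{2(\alpha_i,\lambda)}-1)E_ix=0$. Since $(\alpha_i,\lambda)\ne0$ and $q$ is not a root of unity, $E_ix=0$.

If $\beta$ were none of the $\alpha_i$ with $i\notin\Theta$, then every $E_k$ would kill $x$. This is impossible, since $M$ is simple and $0\neq x\in\ker f_0$. So $\beta=\alpha_i$ for some $i\notin\Theta$. As $\dim M_{\lambda-\alpha_i}=1$, the functional $X$ is a multiple of $F_i|_B$.

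**Step 3: positive level.** Let $X$ be an $L$-lowest weight vector whose weight $\mu$ has positive level. Evaluating $F_jX=0$ on $s_0t_g$ gives $F_jy=0$ for $j\in\Theta$. As in (7), there is $y'$ of the same weight as $y$ with
$$y'\otimes v_-+v_-\otimes y\in U(v_-\otimes v_-).$$

For $Z\in U^+_\gamma$, the extreme terms of $\Delta Z$ are $Z\otimes K_\gamma+1\otimes Z$. So the analogue of (8), for $z,z'\in\bar M_{-\lambda+\gamma}$, reads $z'=q^{-(\gamma,\lambda)}z$. Applying $F_i$ to the last displayed vector gives
$$q^{-(\mu,\lambda)}F_iy\otimes v_-+q^{(\alpha_i,\lambda)}v_-\otimes F_iy.$$
If $\mu\ne\alpha_i$, it follows that $(q^{2(\alpha_i,\lambda)}-1)F_iy=0$. As before, $\mu=\alpha_i$ for some $i\notin\Theta$, and $X$ is a multiple of $E_i|_B$.

This proves the decomposition of $Q^*$. Primitive calculi $\Omega_J$ correspond to the submodules $T=J^\perp$ of $Q^*$, of which there are $4^m$. ∎

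### 6.3 Part 2: irreducible calculi

The next lemma corresponds to the connectedness result of Heckenberger and Kolb [7, §4]. We include a proof for arbitrary $\Theta$ which, like theirs, uses triangularity of $\hat R$.

**Lemma.** *The only graded maximal ideal $\mathfrak p$ of finite codimension in $B$ is $B^+$.*

*Proof.* All functionals in this proof are weight functionals. Put
$$\Lambda_+=\{|f|:s_fD_-\not\subseteq\mathfrak p\},\qquad\Lambda_-=\{|g|:D_+t_g\not\subseteq\mathfrak p\}.$$
Both sets are nonempty by (5). Call $s_f$ *negligible* if no element of $\Lambda_+$ is $\le|f|$. Call $t_g$ *negligible* if no element of $\Lambda_-$ is $\ge|g|$.

Let $D$ be the algebra generated by $D_+$ and $D_-$. It has a $\mathbb Z$-grading with $D_\pm$ in degree $\pm1$, and its degree zero part is $B$. Let $\mathfrak n$ be the ideal of $D$ generated by the negligible elements.

We first show that $\mathfrak n\cap B\subseteq\mathfrak p$. Take a word with equally many letters $s$ and $t$ that contains a negligible $s_f$. By (6), this letter can be moved to the left end, remaining negligible in every term. The rest of each term lies in $D_-B$, because $D_+D_-=D_-D_+$. So the word lies in $\mathfrak p$. A negligible $t_g$ is moved to the right end in the same way.

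Choose $\mu$ minimal in $\Lambda_+$ and $\nu$ maximal in $\Lambda_-$. Choose $s=s_f$ and $t=t_g$ of these weights with $sD_-\not\subseteq\mathfrak p$ and $D_+t\not\subseteq\mathfrak p$. By (6), modulo $\mathfrak n$, both $s$ and $t$ commute with every letter up to a power of $q$. Hence $z=st$ is normal in $B/\mathfrak p$, and
$$(sD_-)\,B\,(D_+t)\subseteq zB+\mathfrak p.$$
The algebra $B/\mathfrak p$ is simple, so $z$ is nonzero there and hence invertible.

In $B/\mathfrak p$, homogeneous elements of nonzero root lattice degree are nilpotent. So $\mu+\nu=0$. This holds for every choice of $\mu$ and $\nu$. Therefore $\mu$ is the least element of $\Lambda_+$, and $-\mu$ is the greatest element of $\Lambda_-$.

By (6), $(q^{(\lambda,\lambda)}-q^{(\mu,\mu)})s^2\in\mathfrak n$. Since $z^2\notin\mathfrak p$, we get $(\mu,\mu)=(\lambda,\lambda)$. So $\mu$ is Weyl conjugate to $\lambda$, and $\dim M_\mu=\dim\bar M_{-\mu}=1$.

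Suppose $\mu\ne\lambda$, and choose $j$ with $(\mu,\alpha_j)<0$. There are $f',g'$ with $f'\circ E_j=f$ and $g'\circ F_j=g$. Put $s'=s_{f'}$ and $t'=t_{g'}$. In relation (6) for $t's'$, every term with $\gamma\ne0,\alpha_j$ contains a negligible letter. By (c),
$$t's'\equiv q^as't'+c\,st\pmod{\mathfrak n},\qquad a\in\mathbb Z,\ c\ne0.$$

In $B/\mathfrak p$, put $\xi=s't$ and $\eta=st'z^{-2}$. Since $s$ and $t$ commute with all letters up to powers of $q$, we obtain $\eta\xi-q^r\xi\eta=c'$ for some $r\in\mathbb Z$ and some scalar $c'\ne0$. By induction,
$$\eta\xi^n-q^{rn}\xi^n\eta=c'\,(1+q^r+\dots+q^{r(n-1)})\,\xi^{n-1}.$$
The scalar on the right never vanishes, so $\xi$ is not nilpotent. But $\xi$ has degree $\alpha_j$, a contradiction.

Thus $\mu=\lambda$, and $P_\pm\subseteq\mathfrak n$. By (5), each generator of $B$ is congruent modulo $\mathfrak p$ to its counit. Hence $\mathfrak p=B^+$. ∎

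Now let $V=B^+/I$ be the fibre of an irreducible finite-dimensional calculus. It is a graded right $B$-module. The torus defining the grading is connected, so it fixes each of the finitely many maximal ideals of $B/\operatorname{Ann}V$.

By the lemma, $B^+/\operatorname{Ann}V$ is the only such ideal, so it is nilpotent. Hence $VB^+\ne V$. Since $VB^+$ is a submodule and a subcomodule, irreducibility gives $VB^+=0$.

So the irreducible finite-dimensional calculi correspond to the simple quotients of $Q$, and Part 2 follows from Part 1. ∎

### 6.4 Part 3: connections and relations

Let $Z$ be $E_i$ or $F_i$, with $i\notin\Theta$. For $l\in L$, $a\in A$ and $b\in B^+$,
$$\langle lZ,a\triangleright b\rangle=\langle l_{(1)}K_i^{-1}S(l_{(3)}),a\rangle\,\langle l_{(2)}Z,b\rangle.\tag{9}$$
This is the computation of [1, Prop. 5.8]. One expands $\langle u,a\triangleright b\rangle=\langle u_{(1)}S(u_{(3)}),a\rangle\langle u_{(2)},b\rangle$ for $u=lZ$. As $L$ vanishes on $B^+$, only the term with $Z$ in the middle factor survives.

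By (9), the annihilator of each $T_i^\pm$ in $Q$ is stable under $H$. By Part 1, every subcomodule $J$ is an intersection of such annihilators, so it too is stable. Theorem B(2) now shows that every covariant connection on a primitive bimodule is a bimodule connection.

Let $\Omega=\Omega_J$. Since $H$ is cosemisimple, the action map $B\otimes\Omega\to\Omega$ has a section in ${}^A_B\mathrm{Mod}$. Composing it with $b\otimes\omega\mapsto db\otimes\omega$ gives a covariant connection.

All weights of $Q$ have level $\pm1$, whereas all weights of $V\otimes V$ have even level. So every colinear map from a subquotient of $Q$ to a subquotient of $V\otimes V$ is zero. We apply this on fibres to three maps.

* The difference of two covariant connections on $\Omega$ vanishes, which gives uniqueness.
* The torsion vanishes.
* The surjection $J\to\Phi\big(N/\operatorname{im}(1+\sigma)\big)$ of Theorem C vanishes, so $N=\operatorname{im}(1+\sigma)$. ∎

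### 6.5 Part 4: the flip

Pair $T\otimes T$ with $V\otimes V$ factor by factor. The transpose $\check\sigma$ is $L$-linear because $\bar\sigma$ is colinear.

Let $Z\in T$ be $E_i|_B$ or $F_i|_B$, and let $Y\in T$ be a weight vector. Theorem B(2) and (9) give
$$(Z\otimes Y)\,\bar\sigma(v\otimes v')=\langle K_i^{-1},v_{(-1)}\rangle\,Y(v_{(0)})\,Z(v').$$
In other words,
$$\check\sigma(Z\otimes Y)=q^{-(\alpha_i,|Y|)}\,Y\otimes Z.\tag{10}$$

The vector $F_i|_B$ is $L$-highest of weight $-\alpha_i$, and $E_i|_B$ is $L$-lowest of weight $\alpha_i$. So (4) gives
$$\hat R(F_i\otimes Y)=q^{-(\alpha_i,|Y|)}Y\otimes F_i,\qquad\hat R(Y\otimes E_i)=q^{(\alpha_i,|Y|)}E_i\otimes Y.$$
Thus $\check\sigma$ agrees with $\hat R$ on $F_i\otimes T$, and with $\hat R^{-1}$ on $E_i\otimes T$.

The identity $lZ\otimes Y=l_{(1)}\big(Z\otimes S(l_{(2)})Y\big)$ shows that these subspaces generate $T_i^-\otimes T$ and $T_i^+\otimes T$ as $L$-modules. All the maps are $L$-linear, so Part 4 follows. ∎

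### 6.6 Two consequences

The restrictions of $\check\sigma$ to $T^-\otimes T^+$ and to $T^+\otimes T^-$ are $\hat R_{T^-,T^+}$ and its inverse. So $\sigma^2=\mathrm{id}$ on mixed terms. This was found in [1] for cominuscule flag manifolds, and it now holds for all of them.

The two exceptional spectra left open in [1] also follow. Take $q>0$. On a tensor product of two simple $L$-modules, $\hat R$ is a scalar multiple of the braiding of the semisimple part of $L$.

On the summand of highest weight $\nu$ in a multiplicity-free tensor square, that braiding acts by a constant times $\pm q^{(\nu,\nu+2\rho)/2}$. The sign is $+$ on symmetric and $-$ on antisymmetric summands [9, §8.4.3]. In types $E_6$ and $E_7$, (10) fixes the constant, since $\check\sigma=q^{-2}$ on the summand generated by $E_i\otimes E_i$. We obtain:

| $\mathfrak g$ | Levi type | Summands of $T^+\otimes T^+$ | $(\nu,\nu+2\rho)$ | Eigenvalues of $\check\sigma$ |
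|---|---|---|---|---|
| $E_6$ | $D_5$ | $126,\ 120,\ 10$ | $25,\ 21,\ 9$ | $q^{-2},\ -1,\ q^{6}$ |
| $E_7$ | $E_6$ | $351',\ 351,\ 27$ | $\tfrac{112}3,\ \tfrac{100}3,\ \tfrac{52}3$ | $q^{-2},\ -1,\ q^{8}$ |

Summands are labelled by dimension, and the middle one is the exterior square. The eigenvalues on $T^-\otimes T^-$ are the inverses of these.
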